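\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\operatorname{E}}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corone}{Corollary 1}
\newtheorem*{cortwo}{Corollary 2}
\newtheorem*{corthree}{Corollary 3}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Amplitudes and phases over Hardy fields]{Amplitudes and Phases for Linear Differential Equations of Any Order over Hardy Fields}
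\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a homogeneous linear differential equation of any order over any Hardy field, we classify the fundamental systems whose amplitudes and phases lie in a Hardy field extension. Up to trivial changes they correspond to the maximal compact subgroups of a subgroup of the differential Galois group, and they form a Euclidean space. We also show that the intersection of all maximal Hardy fields is closed under compositional inversion, and we answer a question about the zeros of oscillating solutions.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $H$ be a Hardy field: a field of germs at $+\infty$ of real functions, closed under differentiation. A germ is \emph{$H$-hardian} if some Hardy field extension of $H$ contains it, and \emph{perfectly $H$-hardian} if every maximal one does. The germs of the second kind form the \emph{perfect hull} $\E(H)$. For $H=\Q$ we drop the prefix and write $\E$ for $\E(\Q)$.

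Aschenbrenner, van den Dries, and van der Hoeven \cite{Rev} proved Boshernitzan's conjecture that the oscillating solutions of $Y''+fY=0$, $f\in H$, have the form $cg\cos(\phi+d)$ with $H$-hardian amplitude $g$ and phase $\phi$. They showed that $g$, $\phi$ are unique up to constants, and perfectly $H$-hardian, under either of two conditions (a), (b) on $H$. The disjunction of these conditions says that $\E(H)$ is $\omega$-free, and without it uniqueness fails for some $f$. Here we determine \emph{all} hardian amplitudes and phases, in every order and with no hypothesis on $H$.

Let $A\in H[\partial]$ be monic of order $r\ge1$, and let $V$ be the $r$-dimensional space of complex germs $y$ with $A(y)=0$. A \emph{frame} is a basis
$$g_1e^{i\phi_1},\ \dots,\ g_re^{i\phi_r}$$
of $V$ such that the $g_j>0$ and the $\phi_j$ all lie in one Hardy field extension of $H$. Grouping the members whose phases differ by a bounded germ decomposes $V$ into a direct sum, which we call a \emph{phase decomposition}. Every basis adapted to a phase decomposition is again a frame. So the set $\X$ of phase decompositions is the set of frames up to trivial changes. For an oscillating equation of order $2$ it is the set of pairs $(g,\phi)$ up to constants.

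Replacing $H$ by the real closure of $H(\R)$ changes neither $\E(H)$ nor the frames, so \emph{we assume from now on that $H\supseteq\R$ is real closed}. Let $R$ be the differential ring of germs generated over $H[i]$ by $V$ and the reciprocal of its Wronskian. Let $G$ be the group of differential $H[i]$-automorphisms of $R$ that commute with complex conjugation; it is a real form of the differential Galois group of $A$. Call $\tau\in G$ an \emph{isometry} if
$$y=O(\fm)\ \Longleftrightarrow\ \tau y=O(\fm)\qquad\text{for all $y\in R$ and all $H$-hardian $\fm\neq0$.}$$
The isometries form a group $I$. Its identity component as a Lie group is denoted by $I^\circ$.

\begin{thmA}
\leavevmode
\begin{enumerate}
\item[(i)] $I$ is a real algebraic group. The maximal compact subgroups of $I^\circ$ are tori, and assigning to such a torus $T$ its weight decomposition of $V$ is a bijection from the set of these tori onto $\X$.
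\item[(ii)] $I^\circ$ acts transitively on $\X$, and $\X$ is diffeomorphic to $\R^{2d}$, where $2d$ is the codimension in $I$ of the centralizer of $T$.
\item[(iii)] We have $d=0$ iff the amplitudes and phases of some frame, equivalently of every frame, are perfectly $H$-hardian.
\end{enumerate}
\end{thmA}

\noindent
The same tori single out the hardian solutions.

\begin{corone}
A set of real germs in $R$ lies in a Hardy field extension of $H$ iff it is fixed pointwise by some maximal compact subgroup of $I^\circ$. It lies in $\E(H)$ iff it is fixed pointwise by all of them. In particular, the $H$-hardian solutions form a semialgebraic subset of the space of real solutions.
\end{corone}

\noindent
Let $J$ be the identity component of the group $G$ formed with $\E(H)$ in place of $H$. The next theorem describes $J$ and gives the meaning of (a), (b) in all orders.

\begin{thmB}
The group $J$ is contained in $I$ and acts transitively on $\X$. We have $J=U\rtimes L$ with $U$ unipotent, where $L$ is a compact torus, or an almost direct product of a compact torus with a single copy of $\SL_2(\R)$ or $\PSL_2(\R)$. Moreover, the following conditions on $H$ are equivalent:
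\begin{enumerate}
\item[(i)] $\E(H)$ is $\omega$-free;
\item[(ii)] $J$ is solvable for every monic $A\in H[\partial]$;
\item[(iii)] every monic operator in $\E(H)[i][\partial]$ is a product of factors of order $1$;
\item[(iv)] for every monic $A\in H[\partial]$, each member of each frame is asymptotic to some $\tilde ge^{i\tilde\phi}$ with $\tilde g,\tilde\phi\in\E(H)$.
\end{enumerate}
\end{thmB}

\noindent
So there are just two sources of non-uniqueness. One is the unipotent group $U$. The other is a single factor that comes from an equation of order $2$. For an oscillating equation $Y''+fY=0$, the group $J\subseteq\SL_2(\R)$ contains a circle, so $\X$ is a point or the hyperbolic plane.

For $A\in\R(x)[\partial]$, with $H$ the real closure of $\R(x)$, we can compute $d$. Let $e^{q_j}x^{\alpha_j}(\cdots)$, $j=1,\dots,r$, be the formal solutions at infinity, with $q_j\in x^{1/p}\C[x^{1/p}]$ and $\alpha_j\in\C$. Put $\theta_j:=\Im q_j+(\Im\alpha_j)\log x$.

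\begin{cortwo}
In this situation
$$2d\ \le\ \#\big\{(j,k):\ \Re(q_j-q_k)\to-\infty,\ \theta_j\ne\theta_k\big\},$$
with equality if the Galois group of $A$ over $\C(x)$ contains $\SL_r(\C)$.
\end{cortwo}

\noindent
Proposition~\ref{rational} gives an exact formula for every Galois group.

\begin{example}
For odd $r\ge3$ the equation $Y^{(r)}=xY$ has Galois group $\SL_r(\C)$, by \cite{Katz}. Here $q_j=\frac r{r+1}e^{2\pi ij/r}x^{(r+1)/r}$ and the $\alpha_j$ are real, so $\X\cong\R^{(r-1)^2/2}$. Thus uniqueness fails in order $3$ over $\R(x)$, although $\R(x)$ satisfies (a).
\end{example}

\noindent
The zeros of $g\cos\phi$ are values of the compositional inverse $\phi^{\inv}$. Boshernitzan showed that $\E$ is closed under composition. We add:

\begin{thmC}
If $g\in\E$ and $g>\R$, then $g^{\inv}\in\E$.
\end{thmC}

\noindent
Let $y$ be an oscillating solution of $Y''+fY=0$, $f\in H$, with zeros $s_0<s_1<\cdots$ and critical points $t_0<t_1<\cdots$ on some half-line. By \cite[Corollary~4]{Rev} the sequences $(s_n)$, $(t_n)$, $(|y(t_n)|)$ are eventually interpolated by hardian germs. It is asked there whether these germs can always be taken $H$-hardian.

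\begin{corthree}
If $f\in\E$, for example if $f$ is rational or logarithmic-exponential, then all three sequences are eventually interpolated by germs in $\E$. On the other hand, there are $H$, $f\in H$, and $y$ such that no $H$-hardian germ eventually interpolates $(s_n)$.
\end{corthree}

\subsection*{Earlier work}
The existence of frames in any order is due to Aschenbrenner, van den Dries, and van der Hoeven \cite[Part~7]{Max}, \cite[Introduction]{Th}. It rests on their theorem on maximal Hardy fields, and so does everything below. The graded ring in Section~\ref{s1} is their universal exponential extension. Lemma~\ref{nocancel} is known from \cite[Part~5]{Max} and is close to Boshernitzan's equidistribution theorem \cite{B94}. We reprove these facts for convenience.

The first example of non-uniqueness is Boshernitzan's \cite{B86}: all solutions of $Y''+Y=e^{x^2}$ are hardian. The three authors have announced the implication (i)$\Rightarrow$(iii) of Theorem~B for a future paper; we know of no published proof. To our knowledge the question settled by Theorem~C goes back to Boshernitzan \cite{B81,B82}. The last step of its proof follows the treatment of pseudolimits in \cite{Gaps}.

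\subsection*{Organization of the paper}
Section~\ref{s1} collects the tools. Section~\ref{s2} proves Corollary~1 and Theorem~A, apart from the diffeomorphism type of $\X$. That is found in Section~\ref{s3}, together with Theorem~B. Section~\ref{s4} treats rational coefficients. Section~\ref{s5}, which is independent of Sections~\ref{s2}--\ref{s4}, proves Theorem~C and Corollary~3.

\subsection*{Notations and conventions}
We use the terminology of \cite{ADH,Rev}. Germs belong to the differential ring $\mathcal C^{<\infty}[i]$, and $y^\dagger=y'/y$. Asymptotic relations are meant pointwise, also for oscillating germs: $y\preceq z$ means $y=O(z)$; $y\prec z$ means that $z$ is eventually nonzero and $y/z\to0$; $y\asymp z$ means $y\preceq z\preceq y$; and $y\sim z$ means $y-z\prec z$. We put $K:=H[i]$. The letters $M$, $N$ range over the maximal Hardy fields containing $H$.

\section{Preliminaries}\label{s1}

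\subsection*{Facts about Hardy fields}
Let $\sigma(y):=(2yy''-3(y')^2+y^4)/y^2$. We use the following known results.
\begin{enumerate}
\item[(H1)] Let $F$ be $M$ or $\E(H)$. Then $F$ is real closed, closed under $\exp$ and integration, and contains $\cos\theta$, $\sin\theta$ for bounded $\theta\in F$. Each element of $F[i]^\times$ is $ge^{i\theta}$ with $g,\theta\in F$, $g>0$, $\theta\preceq1$. See \cite[Section~4]{Rev}.
\item[(H2)] $M$ is $\omega$-free and newtonian. Every monic operator in $M[i][\partial]$ is a product of factors of order $1$ and maps $M[i]$ onto itself. See \cite{Th} and \cite[end of Section~4]{Rev}.
\item[(H3)] For hardian $\phi>\R$, the germs $(\phi')^{-1/2}e^{\pm i\phi}$ solve $4Y''+\sigma(2\phi')Y=0$. If $\E(H)$ is $\omega$-free, then every $H$-hardian $\phi>\R$ with $\sigma(2\phi')\in H$ lies in $\E(H)$. If it is not, then there are $H$-hardian $\phi_1,\phi_2>\R$ with $\phi_1'\ne\phi_2'$ and $\sigma(2\phi_1')=\sigma(2\phi_2')\in H$. See \cite[Lemma~5.3, Theorems~5.1 and~7.1, Remark~7.7]{Rev}.
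\item[(H4)] If $\psi_1,\psi_2\in M^{>\R}$ and $\psi_1'\succ\psi_2'$, then $\sigma(\psi_1')-\sigma(\psi_2')\sim(\psi_1')^2$. See \cite[11.7.6]{ADH}.
\end{enumerate}

\subsection*{Sums of oscillating germs}
Fix $M$, and let $\Lambda$ be the ordered additive group of $M$ modulo its bounded elements. If $\alpha\in\Lambda$ is the class of $\phi$, put $\U_\alpha:=M[i]e^{i\phi}$; by (H1) this is well defined. Then $\U_M:=\sum_\alpha\U_\alpha$ is a differential ring. The nonzero elements of $\U_\alpha$ are called \emph{$M$-homogeneous of weight $\alpha$}. The $M$-homogeneous germs are exactly the $ge^{i\phi}$ with $g,\phi\in M$, $g>0$. For a finite sum $y=\sum y_\alpha$ with $y_\alpha\in\U_\alpha$, put
$$\|y\|_M\ :=\ \Big(\sum_\alpha|y_\alpha|^2\Big)^{1/2}\in M.$$

\begin{lemma}\label{nocancel}
The sum $\sum_\alpha\U_\alpha$ is direct. For $y\in\U_M$ and $\fm\in M^\times$,
$$y\preceq\fm\iff\|y\|_M\preceq\fm,\qquad y\prec\fm\iff\|y\|_M\prec\fm.$$
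\end{lemma}

\begin{proof}
Let $y$ be a nonempty sum of homogeneous germs $f_je^{i\phi_j}$ of distinct weights, and $\nu:=(\sum|f_j|^2)^{1/2}$. Clearly $y\preceq\nu$. As $\nu$ and $\fm$ lie in one Hardy field, it suffices to show that $y\not\prec\nu$. We have $y/\nu=\sum c_je^{i\phi_j}+o(1)$ with $c_j\in\C$ and $\sum|c_j|^2=1$.

Take $w\in M^{>\R}$ with $w\prec\psi$ for each $\psi=\phi_j-\phi_k$, $j\neq k$. Then $w'/\psi'$ tends monotonically to $0$, so $\int_a^te^{i\psi}w'$ is bounded in $t$, by partial integration. Hence
$$\frac1{w(t)}\int_a^t\Big|\sum c_je^{i\phi_j}\Big|^2w'\ \longrightarrow\ 1,$$
and so $\sum c_je^{i\phi_j}$ does not tend to $0$.
\end{proof}

\begin{lemma}\label{exist}
$\U_M$ is a domain whose fraction field has constant field $\C$. The space $V$ has a basis of $M$-homogeneous germs.
\end{lemma}

\begin{proof}
The ring is graded by an ordered group and its homogeneous elements are units, so it is a domain. In a nonzero differential ideal take $y\neq0$ with the fewest components, scaled so that $y_0=1$. Then $y'$ has fewer components, so $y'=0$ and the ideal is $\U_M$. For a constant $c$ of the fraction field, apply this to the ideal $\{u:cu\in\U_M\}$ to get $c\in\U_M$, so $c\in\C$.

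For the last claim allow coefficients in $M[i]$, and use (H2) to write $A=B(\partial-a)$. By induction $\ker B$ has a basis of homogeneous germs $fe^{i\phi}$. For each of them (H2) gives $u\in M[i]$ with $u'+(i\phi'-a)u=f$. The germs $ue^{i\phi}$ and $e^{\int a}$ form a basis of $V$.
\end{proof}

\subsection*{The Galois group}
The Wronskian of a basis of $V$ is the exponential of an integral of an element of $H$, up to a constant, so it lies in $M[i]^\times$. Hence $R\subseteq\U_M$ for every $M$. By Lemma~\ref{exist}, $R$ is a Picard--Vessiot ring for $A$ over $K$. Let $G_\C\subseteq\GL(V)$ be its Galois group. Complex conjugation gives $G_\C$ a real structure, whose group of real points is $G$.

Let $Y$ be the Wronskian matrix of a basis of $V$, so that $\tau(Y)=Y\tau$ for $\tau\in G_\C$. Since $K$ is algebraically closed, \cite[Chapters~1 and~2]{PS} gives:
\begin{enumerate}
\item[(G1)] $G_\C$ is connected, and $R$ is a union of finite-dimensional rational $G_\C$-modules. Each such submodule is the kernel of a monic operator over $K$. The fixed field of a closed subgroup in $\operatorname{Frac}R$ is $K$ iff the subgroup is $G_\C$.
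\item[(G2)] $Y=P_0\tilde Y$ with $P_0\in\GL_r(K)$ and $\tilde Y\in G_\C(R)$, because the torsor $\operatorname{Spec}R$ is trivial. Hence for a rational representation $\rho\colon G_\C\to\GL_s(\C)$, the rows $z\in R^s$ with $\tau(z)=z\rho(\tau)$ for all $\tau$ are exactly the $K$-linear combinations of the rows of $\rho(\tilde Y)$.
\end{enumerate}
We also use the Cartan--Iwasawa--Malcev theorem \cite[Chapter~XV]{Ho}: in a connected Lie group every compact subgroup lies in a maximal one, and the maximal compact subgroups are connected and conjugate.

\section{Tori and Isometries}\label{s2}

\noindent
We attach a torus $T_M\subseteq G$ to each $M$, and show that these tori are exactly the maximal compact subgroups of $I^\circ$.

\subsection*{The torus of a maximal Hardy field}
Each character $\chi\colon\Lambda\to S^1$ gives a differential automorphism $\sum y_\alpha\mapsto\sum\chi(\alpha)y_\alpha$ of $\U_M$. It fixes $M[i]$, commutes with conjugation, and preserves $\|\cdot\|_M$. Its restriction to $R$ lies in $G$. Let $T_M$ be the group of these restrictions. In a homogeneous basis $y_j=g_je^{i\phi_j}$ of $V$,
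\begin{equation}\label{torus}
T_M=\Big\{\operatorname{diag}(c_j):\ |c_j|=1,\ \prod c_j^{n_j}=1\text{ whenever }n_j\in\Z,\ \sum n_j\phi_j\preceq1\Big\}.
\end{equation}
As $\Lambda$ is torsion-free, $T_M$ is a compact torus. By independence of characters, a $T_M$-stable complex subspace of $R$ contains the homogeneous components of its elements. The real fixed points of $T_M$ in $R$ form the ring $R\cap M$.

Every frame lies in some $M$, so the phase decompositions are the weight decompositions of $V$ under the tori $T_M$. If $M$ and $N$ give the same decomposition, then the $y_j$ are $N$-homogeneous too. So $g_j^\dagger,\phi_j'\in N$, hence $g_j,\phi_j\in N$, and $T_M=T_N$ by \eqref{torus}. Thus
\begin{equation}\label{bij}
\text{$\X$ is in bijection with the set of tori $T_M$.}
\end{equation}

\begin{lemma}\label{fix}
If $\tau\in G$ fixes $R\cap M$ pointwise, then $\tau\in T_M$.
\end{lemma}

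\begin{proof}
The map $\tau$ fixes all elements of $R$ of weight $0$, among them $y_j\bar y_j$ and $y_j'\bar y_j$. So $|\tau y_j|=|y_j|$ and $(\tau y_j)^\dagger=y_j^\dagger$, whence $\tau y_j=c_jy_j$ with $|c_j|=1$. If $\sum n_j\phi_j\preceq1$, then $\prod_{n_j>0}y_j^{n_j}\prod_{n_j<0}\bar y_j^{-n_j}$ has weight $0$, so $\prod c_j^{n_j}=1$.
\end{proof}

\subsection*{Size does not depend on the Hardy field}
Two maximal Hardy fields may contain incomparable germs. Nevertheless they measure the elements of $R$ in the same way.

\begin{lemma}\label{size}
For $y\in R$ and all $M$, $N$ we have $\|y\|_M\asymp\|y\|_N$.
\end{lemma}

\begin{proof}
Call a finite-dimensional complex subspace $W\subseteq R$ \emph{stable} if it is $T_M$-stable for every $M$. By (G1), $y$ lies in a stable $W$. We use induction on $\dim W$, the case $W=0$ being trivial.

For a basis $(z_j)$ of $W\ne0$, put $m:=(\sum|z_j|^2)^{1/2}$. Up to $\asymp$, this germ is independent of the basis. Taking an $M$-homogeneous basis shows that for each $M$ it is $\asymp$ to an element of $M^\times$. By Lemma~\ref{nocancel} we therefore have, for each $M$, that $\|z\|_M\preceq m$ for $z\in W$, and
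$$W_0:=\{z\in W:z\prec m\}=\{z\in W:\|z\|_M\prec m\}.$$
The first description shows that $W_0$ is a proper subspace independent of $M$. The second shows that it is stable. If $y\in W_0$ we use the inductive hypothesis. Otherwise $\|y\|_M\asymp m$ for every $M$.
\end{proof}

\noindent
Define $I_\C\subseteq G_\C$ by the condition that defines $I\subseteq G$. By Lemmas~\ref{nocancel} and~\ref{size}, for any single $M$,
$$I_\C=\{\tau\in G_\C:\ \|\tau y\|_M\asymp\|y\|_M\text{ for all }y\in R\}.$$
Hence $T_M\subseteq I$ for every $M$, and isometries also preserve each relation $y\prec\fm$ with $\fm\in M^\times$. The group $I_\C$ is the common stabilizer of the subspaces $\{y\in W:y\preceq\fm\}$, where $\fm\in M^\times$ and $W$ runs over the finite-dimensional submodules of $R$. So it is Zariski closed. It is stable under conjugation, and thus $I$ is a real algebraic group.

\subsection*{Isometries do not create oscillation}
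The next lemma is the heart of Theorem~A.

\begin{lemma}\label{positive}
Let $\tau\in I$ and $0\ne f\in R\cap M$. Then $\tau f\asymp f$. In particular, the real germ $\tau f$ is eventually nonzero.
\end{lemma}

\begin{proof}
We have $\tau f\preceq f$ by the definition of $I$. For the reverse bound, write $g:=\tau^{-1}f$ as the sum of its $M$-homogeneous components $g_1,\dots,g_n\in R$. Put $q:=\sum g_j\bar g_j\in R\cap M$. Then $q=\|g\|_M^2\asymp f^2$, so
$$q=cf^2+\varepsilon\qquad\text{with }c\in\R^{>},\quad\varepsilon\in R\cap M,\quad\varepsilon\prec f^2.$$
Since $\tau$ commutes with conjugation, the Cauchy--Schwarz inequality gives
$$c(\tau f)^2+\tau\varepsilon\ =\ \sum_j|\tau g_j|^2\ \ge\ \frac1n\Big|\sum_j\tau g_j\Big|^2\ =\ \frac{f^2}n.$$
As $\tau\varepsilon\prec f^2$, we obtain $(\tau f)^2\ge f^2/(2cn)$ eventually.
\end{proof}

\begin{prop}\label{max}
The tori $T_M$ are exactly the maximal compact subgroups of $I^\circ$.
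\end{prop}

\begin{proof}
Let $C$ be a maximal compact subgroup of $I^\circ$ containing $T_M$; it is connected. Let $f\in R\cap M$. The Haar average $f_0$ of the orbit $Cf$ is real and fixed by $T_M$. So $f_1:=f-f_0$ lies in $R\cap M$, and its average is $0$.

Suppose $f_1\ne0$. The real span $W$ of $Cf_1$ is finite-dimensional, and all its elements are $\preceq f_1$. Hence the disjoint convex sets
$$W_\pm:=\{z\in W:\ \liminf(\pm z/f_1)>0\}$$
are open in $W$. By Lemma~\ref{positive} they cover the connected set $Cf_1$, so $Cf_1\subseteq W_+$. The average lies in the convex hull of this compact set, hence in $W_+$, a contradiction. Thus $C$ fixes $R\cap M$, and $C=T_M$ by Lemma~\ref{fix}.

Any maximal compact subgroup of $I^\circ$ is therefore $\tau T_M\tau^{-1}$ for some $\tau\in I^\circ$. By Lemma~\ref{positive}, the nonzero elements of the differential ring $\tau(R\cap M)\supseteq H$ are units of $\mathcal C^{<\infty}$. So this ring generates a Hardy field and is contained in some $N$. Then $\tau^{-1}T_N\tau$ fixes $R\cap M$, so $T_N\subseteq\tau T_M\tau^{-1}$ by Lemma~\ref{fix}. Equality holds because $T_N$ is maximal.
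\end{proof}

\noindent
Together with \eqref{bij} this proves Theorem~A(i) and identifies $\X$ with $I^\circ$ modulo the normalizer of $T=T_M$. The normalizer and the centralizer of a torus have the same Lie algebra. With $\mathfrak i$, $\mathfrak t$ the Lie algebras of $I$, $T$, we get
\begin{equation}\label{dim}
\dim\X=\dim_\R[\mathfrak t,\mathfrak i].
\end{equation}
This number is even, since nontrivial irreducible real representations of $T$ have dimension $2$.

The connected manifold $\X$ is a point iff $d=0$. In that case the members of every frame are $N$-homogeneous for all $N$, so their amplitudes and phases lie in $\E(H)$. Conversely, a frame with amplitudes and phases in $\E(H)$ yields the weight decomposition of every $T_N$. This proves Theorem~A(iii).

Corollary~1 follows because $R\cap M$ is the set of real fixed points of $T_M$. The set of $H$-hardian solutions is $I^\circ\cdot(V\cap M)$, which is semialgebraic.

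\section{The Galois Group over the Perfect Hull}\label{s3}

\noindent
\emph{In this section $F:=\E(H)$, and $R$, $G$, $G_\C$ are formed over $F$ instead of $H$.} Thus $J=G^\circ$. The fields $F$ and $H$ lie in the same maximal Hardy fields, so $\X$ and the tori $T_M$ are unchanged.

\begin{lemma}\label{generate}
The tori $T_M$ generate a Zariski dense subgroup of $G_\C$.
\end{lemma}

\begin{proof}
Let $a/b\in\operatorname{Frac}R$ be fixed by all $T_M$. For given $M$ we have $\tau(a)b=a\tau(b)$ for $\tau\in T_M$, so $a_\alpha b=ab_\alpha$ for each weight $\alpha$. Choosing $b_\alpha\neq0$ gives $a=u_Mb$ with $u_M:=a_\alpha/b_\alpha\in M[i]$.

By (G1), $b$ is a nonzero solution of a monic linear differential equation, so its large zeros are isolated. Hence $(u_M-u_N)b=0$ forces $u_M=u_N$, by continuity. So $u_M\in\bigcap_NN[i]=F[i]$, and (G1) applies.
\end{proof}

\noindent
The isometries form a Zariski closed group containing all $T_M$, so \emph{every element of $G$ is an isometry}. By restriction, $J$ is a subgroup of the isometry group over $H$. By Section~\ref{s2}, applied to $F$, the $T_M$ are the maximal compact subgroups of $J$, and $J$ is transitive on $\X$.

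\subsection*{The Levi factor}
A Levi decomposition over $\R$ gives $J=U\rtimes L$ with $U$ unipotent and $L=ZS_1\cdots S_k$ an almost direct product. Here $Z$ is the identity component of a real algebraic torus, and the $S_j$ are connected simple linear Lie groups.

By Lemma~\ref{generate} the largest torus quotient of $G_\C$ is generated by images of compact tori. It is isogenous to the Zariski closure of $Z$, so $Z$ is compact. The maximal compact subgroups of $S_j$ are abelian, and the only simple real Lie algebra with an abelian maximal compact subalgebra is $\mathfrak{sl}_2(\R)$. So $S_j$ is $\SL_2(\R)$ or $\PSL_2(\R)$. A maximal compact subgroup of $L$ is maximal compact in $J$. We fix $M$ such that $T:=T_M\subseteq L$.

\begin{lemma}\label{sl2}
For each $j$ there is $\psi_j\in M^{>\R}$ such that, with $u_j:=1/\psi_j'$:
\begin{enumerate}
\item[(i)] $\sigma(\psi_j')\in F$;
\item[(ii)] $u_j\in R$, and $u_j$ is fixed by $S_l$ for $l\ne j$;
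\item[(iii)] no $v\in R$ fixed by $S_j$ satisfies $v\sim u_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the three-dimensional real representation of $G$ given by the adjoint action of the Levi quotient on the Lie algebra of $S_j$. Choose coordinates such that $\rho$ preserves $q(z)=z_0^2-z_1^2-z_2^2$, while $T$ fixes $z_0$ and rotates $(z_1,z_2)$ nontrivially.

Let $\mathcal M$ be the $F$-space of real rows $z\in R^3$ with $\tau(z)=z\rho(\tau)$ for all $\tau\in G_\C$. It is closed under differentiation, and $q(\mathcal M)\subseteq F$ by (G1). The complex space of rows in (G2) is stable under conjugation. So $\mathcal M$ has a basis consisting of the rows of a real matrix $\Theta\in\GL_3(R)$. The Gram matrix $\Theta\operatorname{diag}(1,-1,-1)\Theta^{\mathrm t}$ has entries in $F$ and is indefinite at every large real argument. Since $F$ is real closed, there is $z\in\mathcal M$, $z\neq0$, with $q(z)=0$.

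Now $z_0\in M$, and $z_1+iz_2$ is $M$-homogeneous of nonzero weight and modulus $|z_0|$. After changing the sign of the last coordinate if necessary,
$$z=(u,\ u\cos\psi,\ u\sin\psi)\qquad\text{with }u\in M^\times,\ \psi\in M^{>\R}.$$
Then $q(z')=-(u\psi')^2$, so $u\psi'\in F^\times$. Dividing $z$ by this element, we arrange $u=1/\psi'$. A direct computation now gives
$$q(z'')=\frac{2uu''-(u')^2-1}{u^2}=-\sigma(\psi').$$
This proves (i) and (ii) for $\psi_j:=\psi$.

Suppose $v\sim u$ is fixed by $S_j$, and let $\tau\in S_j$. As $\tau$ is an isometry,
$$\tau u-u=\tau(u-v)-(u-v)\prec u.$$
But $\tau u-u$ is a linear combination of $u$, $u\cos\psi$, $u\sin\psi$, so it is $0$ by Lemma~\ref{nocancel}. This is impossible for all $\tau$ at once, since $\rho(S_j)$ has no nonzero fixed vector.
\end{proof}

\begin{prop}\label{one}
We have $k\le1$. If $F$ is $\omega$-free, then $k=0$.
\end{prop}

\begin{proof}
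Suppose $k\ge2$, say with $u_1\preceq u_2$. If $u_1\asymp u_2$, then $u_1\sim cu_2$ for a real $c$. If $u_1\prec u_2$, then (H4) gives
$$u_1\sim\big(\sigma(\psi_1')-\sigma(\psi_2')\big)^{-1/2}\in F.$$
Both cases contradict Lemma~\ref{sl2}(iii). If $F$ is $\omega$-free and $k=1$, apply (H3) to $F=\E(F)$ and $\phi=\psi_1/2$. This gives $u_1\in F$, again contradicting Lemma~\ref{sl2}(iii).
\end{proof}

\noindent
This proves the first part of Theorem~B, and it lets us finish Theorem~A(ii). The torus $T$ is its own normalizer in $L$, so its normalizer in $J$ is $U^T\rtimes T$, where $U^T$ is its centralizer in $U$. Thus $\X$ is a fibre bundle over $L/T$ with fibre $U/U^T$. The base is a point or the hyperbolic plane. The fibre is a quotient of unipotent groups, hence diffeomorphic to a Euclidean space. The bundle is trivial because the base is contractible, so $\X\cong\R^{2d}$.

\subsection*{Asymptotics of frames}
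Put $\mathcal E:=\{ge^{i\phi}:g,\phi\in F,\ g>0\}$, a group containing $F[i]^\times$.

\begin{lemma}\label{integrate}
If $z$ is $M$-homogeneous and $z'=0$ or $z'\sim p\in\mathcal E$, then $z$ is asymptotic to an element of $\mathcal E$.
\end{lemma}

\begin{proof}
We may assume that $z$ has no limit in $\C^\times$, so $z'\sim p$. We begin with an observation. Let $y$ be $M$-homogeneous without a limit in $\C^\times$, and let $\varepsilon\in M[i]$ be bounded. Then $\int^\infty|\varepsilon'|<\infty=\int^\infty|y^\dagger|$, and both integrands lie in $M$. So $\varepsilon'\prec y^\dagger$, and
\begin{equation}\label{hop}
(\varepsilon y)'=\big(\varepsilon+o(1)\big)y'.
\end{equation}

Next we find $\tilde z\in\mathcal E$, without a limit in $\C^\times$, such that $\tilde z'\sim p=ge^{i\phi}$. If $\phi\preceq1$, then $p\in F[i]$, and a suitable antiderivative of $p$ will do. If $\phi\succ1$, put
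$$h:=g/\phi',\qquad s:=i+h^\dagger/\phi',\qquad\tilde z:=he^{i\phi}/s.$$
Then $\tilde z'=p\big(1+(1/s)'/\phi'\big)\sim p$, because $1/s\preceq1$ and $\phi\succ1$.

The germs $z$, $z'$, $p$, $\tilde z$ have the same weight, so $z/\tilde z\in M[i]$. One of $z/\tilde z$, $\tilde z/z$ is bounded. Applying \eqref{hop} to it and using $z'\sim\tilde z'$ gives $z\sim\tilde z$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~B]
If $J$ is solvable, then so is $G_\C$. By the Lie--Kolchin theorem and (G1), every monic operator over $F[i]$ whose kernel lies in $V$ then splits into factors of order $1$. Each monic $B\in F[i][\partial]$ has its kernel inside that of a monic operator in $F[\partial]$, namely the least common left multiple of $B$ and $\bar B$. So Proposition~\ref{one}, applied to operators over $F$, shows that (i) implies (ii) and (iii).

Each of (ii), (iii) implies that every monic $A\in H[\partial]$ splits over $F[i]$. We deduce (iv) by induction on the order of a split operator $A=B(\partial-a)$ over $F[i]$. Let $y\in\ker A$ be $M$-homogeneous, for any $M$. Take $b\in F[i]$ with $b'=a$, and put $z:=ye^{-b}$. Then $z'=(y'-ay)e^{-b}$, and $y'-ay$ is zero or a homogeneous element of $\ker B$. By the inductive hypothesis and Lemma~\ref{integrate}, $z$ is asymptotic to an element of $\mathcal E$, and hence so is $y$.

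Finally assume (iv), and suppose (i) fails. Take $\phi_1,\phi_2$ as in (H3) and put $g_j:=(\phi_j')^{-1/2}$. Both pairs $g_je^{\pm i\phi_j}$ are frames for the same equation, so $g_1^2/g_2^2=Q(\cos\phi_2,\sin\phi_2)$ for a real quadratic form $Q$. By (iv) the left side is asymptotic to an element of $F$, so $Q$ is constant on the unit circle. Thus $\phi_1'=c\phi_2'$ with $c\in\R^>$. The identity $\sigma(cy)-\sigma(y)=(c^2-1)y^2$ gives $c=1$, a contradiction.
\end{proof}

\section{Rational Coefficients}\label{s4}

\noindent
\emph{In this section $H$ is the real closure of $\R(x)$, and $A\in\R(x)[\partial]$.} The Lie algebra $\mathfrak g$ of $G_\C$ is then that of the usual Galois group over $\C(x)$.

By the Hukuhara--Turrittin theorem and the existence theorem for asymptotic solutions \cite[\S19]{Wa}, some basis of $V$ has Wronskian matrix
$$Y=\Phi D,\qquad D=x^{\Xi}e^Q,\qquad Q=\operatorname{diag}(q_1,\dots,q_r).$$
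Here $\Xi$ is a constant matrix in Jordan form that commutes with $Q$ and has diagonal entries $\alpha_j$, and $\Phi$ has an asymptotic expansion in $\GL_r\big(\C(\!(x^{-1/p})\!)\big)$. Say that $j,k$ are in the same \emph{block} if $(q_j,\alpha_j)=(q_k,\alpha_k)$. Then $D$ is block diagonal.

Let $\mathfrak n$ be the algebra of constant matrices supported on the pairs $(j,k)$ with $\Re(q_j-q_k)\to-\infty$. Call a germ \emph{flat} if it is $O(x^{-n})$ for all $n$. Fix $M$, and let $\mathfrak t$ be the Lie algebra of $T=T_M$.

\begin{prop}\label{rational}
$2d=\dim_\C[\mathfrak t,\mathfrak g\cap\mathfrak n]$. Moreover, the weights of $T$ on $\mathfrak n$ are the classes of $\theta_j-\theta_k$, one for each pair $(j,k)$ with $\Re(q_j-q_k)\to-\infty$.
\end{prop}

\begin{proof}
Let $\mathfrak i_\C$ be the Lie algebra of $I_\C$. By \eqref{dim} and semisimplicity of the action of $T$, the formula follows once we show $[\mathfrak t,\mathfrak i_\C]\subseteq\mathfrak n$ and $\mathfrak g\cap\mathfrak n\subseteq\mathfrak i_\C$.

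\smallskip\noindent
\emph{The first inclusion.} Take $c$ with $x^{\pm\Xi}=O(x^c)$. For each $n$, truncating the expansion of $\Phi$ gives $\Phi_n\in\GL_r(K)$ with
$$\Psi:=\Phi_n^{-1}Y=\big(1+O(x^{-n})\big)D.$$
The entries of $\Psi$ lie in $R$. Those in column $k$ are $O(x^ce^{\Re q_k})$, and outside the block of $k$ they are $O(x^{c-n}e^{\Re q_k})$.

For $\tau\in I_\C$ the same bounds hold for $\tau(\Psi)=(1+O(x^{-n}))D\tau$, hence for $D\tau$. Since $n$ is arbitrary, $\tau_{jk}e^{q_j-q_k}$ is flat whenever $j,k$ are in different blocks. So $\tau$ is the sum of a block diagonal matrix and an element of $\mathfrak n$.

Now let $\tau\in T$ come from the character $\chi$. Column $k$ of $D$ has its entries in $\U_{\theta_k}$, and $\tau$ acts on all of $\U_M$ preserving bounds. So column $k$ of $\tau(\Psi)$ is $\chi(\theta_k)$ times that of $D$, up to $O(x^{c-n}e^{\Re q_k})$. Comparing with $D\tau$ gives $\tau\in\operatorname{diag}(\chi(\theta_k))+\mathfrak n$. This yields the first inclusion and the claim about the weights.

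\smallskip\noindent
\emph{The second inclusion.} It suffices to show that each $\tau\in G_\C\cap(1+\mathfrak n)$ lies in $I_\C$. The matrix $Y\tau Y^{-1}-1$ is flat. The elements of $K$ are polynomially bounded, so $\tilde Y\tau\tilde Y^{-1}-1$ is flat too.

Let $W\subseteq R$ be a submodule of dimension $s$, with Wronskian matrix $Y_W$ and representation $\rho$. By (G2), $Y_W=P\rho(\tilde Y)$ with $P\in\GL_s(K)$, so
$$\tau(Y_W)=P\rho(\tilde Y\tau\tilde Y^{-1})P^{-1}\,Y_W=(1+\text{flat})\,Y_W.$$
Thus $\tau z-z=\sum_{m<s}\varepsilon_mz^{(m)}$ for $z\in W$, with flat $\varepsilon_m$.

For homogeneous $z\in W$, the germ $a:=z^\dagger\in M[i]$ is polynomially bounded. Otherwise $a'\prec a^2$, so $z^{(m)}\sim a^mz$ for all $m$, and no monic operator over $K$ could annihilate $z$, contrary to (G1). Hence all $z^{(m)}/z$ are polynomially bounded. Summing over components gives $\tau z-z\prec\|z\|_M$ for every nonzero $z\in W$. So $\tau\in I_\C$.
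\end{proof}

\noindent
Corollary~2 follows, since $\theta_j-\theta_k$ is bounded only if it is $0$, and $\mathfrak n\subseteq\mathfrak g$ if $\mathfrak g\supseteq\mathfrak{sl}_r(\C)$.

\section{Inverse Phases and Zeros}\label{s5}

\noindent
\emph{In this section $M$ is any maximal Hardy field.} If a Hardy field $L$ contains $k>\R$, then $L\circ k^{\inv}$ is a Hardy field \cite[Section~4]{Rev}. For $k\in M^{>\R}$ the field $M\circ k^{\inv}$ is again maximal, since its extensions can be composed back with $k$. So it contains $\E$. This is Boshernitzan's observation that
\begin{equation}\label{comp}
g\circ k\in M\qquad\text{for all }g\in\E,\ k\in M^{>\R}.
\end{equation}
In particular $\E$ is closed under composition. We need two more known facts.
\begin{enumerate}
\item[(H5)] Each $g\in\E$ is differentially algebraic \cite[Theorem~14.4]{B82}. So if $g>\R$, then the Hardy field $\R\langle x,g\rangle$ has finite rank, and $\log_mg\sim\log_nx$ for some $m,n$, by \cite{Ro}. Here $\log_m$ is the $m$-fold logarithm.
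\item[(H6)] Let $(k_\rho)$ be a pc-sequence in $M$ with no pseudolimit in $M$, let $\eta_\rho\in M$ with $\eta_\rho\asymp k_{\rho+1}-k_\rho$, and let $0\neq P\in M\{Y\}$. Then $P(k_\rho+\eta_\rho Y)$ has Newton degree $0$, eventually. Indeed, by (H2) and \cite[14.0.2]{ADH}, $M$ has no proper immediate differentially algebraic asymptotic extension; now use \cite[11.2, 11.4.8, 11.4.12]{ADH}.
\end{enumerate}
That $\tilde P\in M\{Y\}$ has Newton degree $0$ implies the following. We have $\tilde P(0)\ne0$, and for some $\gamma\in M$ with $x^{-2}\prec\gamma\preceq1$, rewriting $\tilde P$ in terms of the derivation $\gamma^{-1}\partial$ gives $\tilde P(0)(1+Q)$, where all coefficients of $Q$ are $\prec1$.

\subsection*{Proof of Theorem C}
Take $m,n$ as in (H5). Then $\log_m\circ\,g\circ\exp_n\sim x$. Conjugating by $\exp$ once gives a germ $x+o(1)$, and doing so again gives $x+o(e^{-x})$. Since $\E$ is closed under composition, we may thus assume $g-x\preceq e^{-x}$.

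Put $h:=g^{\inv}=x+\varepsilon$. Then $\varepsilon$ is hardian and $\varepsilon\preceq e^{-x}$, so $\varepsilon^{(n)}\preceq e^{-x}$ for all $n$, by l'H\^opital's rule. Suppose that $h\notin M$. We shall show that $h$ is $M$-hardian, contradicting the maximality of $M$.

Let $B:=\{k\in M:k-x\preceq e^{-x}\}$. For $k\in B$ put $\eta_k:=g\circ k-x$. By \eqref{comp} we have $\eta_k\in M$. Also $\eta_k\preceq e^{-x}$, and $\eta_k\neq0$ because $k\neq h$. From $k=h\circ(x+\eta_k)$ we get
\begin{equation}\label{newton}
k-h=\eta_k(1+w_k),\qquad w_k:=\int_0^1\varepsilon'(x+s\eta_k)\,ds.
\end{equation}
All derivatives of $\eta_k$ are bounded, so differentiating under the integral gives
\begin{equation}\label{small}
w_k^{(n)}\preceq e^{-x}\qquad\text{for all }n.
\end{equation}

In particular $k-h\sim\eta_k$. The germ $k^*:=k-\eta_k\in B$ satisfies $k^*-h=\eta_kw_k$, so $\eta_{k^*}\prec\eta_k$. Hence the valuations of the $\eta_k$, $k\in B$, have no largest element. Choose a well-indexed sequence $(k_\rho)$ in $B$ such that the valuations of $\eta_\rho:=\eta_{k_\rho}$ are strictly increasing and cofinal among them. For $\rho'>\rho$ we have $k_\rho-k_{\rho'}\sim\eta_\rho$, so $(k_\rho)$ is a pc-sequence. A pseudolimit $k\in M$ would lie in $B$ and satisfy $\eta_k\sim k-h\preceq\eta_\rho$ for all large $\rho$, which is impossible.

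Let $0\neq P\in M\{Y\}$. By (H6) there is $k\in B$ such that $P(k+\eta_kY)$ has Newton degree $0$. Take $\gamma$ and $Q$ as above for this polynomial. By \eqref{newton},
$$P(h)=P(k)\big(1+Q(-1-w_k)\big),$$
where $Q$ is evaluated with the derivation $\gamma^{-1}\partial$. The germ $1/\gamma$ and its derivatives are polynomially bounded, so \eqref{small} gives $(\gamma^{-1}\partial)^nw_k\preceq1$ for all $n$. Therefore $Q(-1-w_k)\prec1$, and $P(h)\sim P(k)\ne0$.

So every nonzero differential polynomial over $M$ is eventually nonzero at $h$, and $h$ generates a Hardy field over $M$. This contradiction shows that $h\in M$. As $M$ was arbitrary, $h\in\E$. \qed

\subsection*{Proof of Corollary 3}
Let $f\in\E$. By (H5) and \cite[Corollary~1]{Rev}, $y=cg\cos\phi$ with $c\in\R^\times$, $\phi\in\E^{>\R}$, and $g=(\phi')^{-1/2}$. Put
$$q:=\sqrt{(g')^2+(g\phi')^2},\qquad u:=\arccos(g'/q).$$
Both germs lie in $\E$, and $y'=cq\cos(\phi+u)$. There are constants $c_0$, $c_1$ such that for large $n$,
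$$\phi(s_n)=\pi n+c_0,\qquad(\phi+u)(t_n)=\pi n+c_1,\qquad|y(t_n)|=|c|/q(t_n).$$
The last equality holds because $|\cos\phi|=\sin u=g\phi'/q$ at $t_n$. So the three sequences are eventually interpolated by
$$\zeta_0:=\phi^{\inv}\circ(\pi x+c_0),\qquad\zeta_1:=(\phi+u)^{\inv}\circ(\pi x+c_1),\qquad(|c|/q)\circ\zeta_1.$$
These germs lie in $\E$, by Theorem~C and \eqref{comp}.

For the counterexample we use a transexponential hardian germ $z$, that is, one with $z>\exp_nx$ for all $n$. Such germs exist by \cite{B86}. The first part of the following computation is standard; compare \cite[Section~5]{Gaps}.

\begin{lemma}\label{trans}
Let $z$ be hardian and transexponential, and let $L$ be a Hardy field whose elements are polynomially bounded. Then $z+\cos\pi x$ is $L$-hardian. Moreover, each element of $\R\langle x,z\rangle$ is $\preceq z^m$ for some $m$.
\end{lemma}

\begin{proof}
Put $z_0:=z$ and $z_{n+1}:=z_n^\dagger$. All $z_n$ are transexponential. From $(z_n^{-1/m})'\prec1$ we get $z_{n+1}^m\prec z_n$ for all $m\ge1$. Also $z^{(n)}\in z_0\Z[z_1,\dots,z_n]$, and the change of variables from $z,\dots,z^{(n)}$ to $z_0,\dots,z_n$ is birational.

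Let $0\neq P\in L\{Y\}$ have degree $e$ and order at most $n$. Then $P(z)$ is given by a nonzero polynomial over $L$ in $z_0,\dots,z_n$, of degree $e$ in $z_0$. Its lexicographically largest term dominates the others, so
$$P(z)\sim a\,z_0^ez_1^{i_1}\cdots z_n^{i_n}\qquad\text{with }a\in L^\times.$$
For $L=\R(x)$ this gives the second claim. For the first, Taylor expansion gives an $m$ such that
$$P(z+\cos\pi x)-P(z)\ \preceq\ x^mz_1^mz^{e-1}\ \prec\ P(z).$$
So $P(z+\cos\pi x)$ is eventually nonzero.
\end{proof}

\noindent
By the lemma, the Hardy field $L:=\R\langle x,z\rangle\circ z^{\inv}$ is polynomially bounded. It contains $\phi:=\pi z^{\inv}$ and $f:=\sigma(2\phi')/4$. By (H3), $y:=(\phi')^{-1/2}\sin\phi$ solves $Y''+fY=0$. Its zeros satisfy $s_n=z(n+k)$ for a fixed $k\in\Z$ and all large $n$.

The germ $z\circ(x+k)$ is also hardian and transexponential. So $h:=z\circ(x+k)+\cos\pi x$ is $L$-hardian, by Lemma~\ref{trans}. Let $H$ be the real closure of $L\langle h\rangle$. If an $H$-hardian germ $\zeta$ satisfied $\zeta(n)=s_n$ for all large $n$, then the hardian germ $h-\zeta$ would take the value $(-1)^n$ at these $n$. This is absurd, and Corollary~3 is proved. \qed

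\end{document}
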